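\documentclass[pra,aps,a4paper,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand\Fp{{\mathbb F}_p}

\begin{document}

\title{Optimal Quantum Error-Correcting Codes\\ in All Dimensions above an Explicit Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quantum codes that saturate the Singleton bound, for every
admissible length $n$ and distance $d$, in every local dimension
$D\ge(4t)^{18000t^2}$ with $t=n-d+1$. No condition is placed on the prime
factors of $D$. In particular the four families $[[6,2,3]]$, $[[7,3,3]]$,
$[[8,2,4]]$ and $[[8,4,3]]$, obtained by Hu {\it et al.} for odd
dimensions, extend to all dimensions above an explicit bound. This
includes dimensions $D\equiv2\pmod4$, where no stabilizer code has these
parameters. General existence was previously known only above an
unspecified threshold. Our bound, of the form $\exp O(n^2\log n)$, also
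holds for absolutely maximally entangled states of any number $n$ of
parties and for classical MDS codes. It is too large to decide small
dimensions such as six.
\end{abstract}

\maketitle

\section{Introduction}

A quantum error-correcting code (QECC) protects data by spreading it over
many subsystems, and the quantum Singleton bound \cite{kl,rains} limits
how much can be protected. A code $((n,K,d))_D$ of length $n$ and distance
$d$ on $D$-level subsystems has $K\le D^{n-2d+2}$. We call the code
{\it optimal} if equality holds. The pure optimal codes with $K=1$ are the
absolutely maximally entangled (AME) states of an even number of parties.

Many optimal codes are known when $D$ is a prime power
\cite{gbr,gr,hg,hz,mcguire}. Hu {\it et al.} \cite{hu} used graph states
to treat composite dimensions. They obtained $[[6,2,3]]_D$, $[[7,3,3]]_D$,
$[[8,2,4]]_D$ and $[[8,4,3]]_D$ for all odd $D$. For $D\equiv2\pmod4$ they
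obtained a $((6,D^2/2,3))_D$ code, half the optimal size. Stabilizer codes
cannot do better, because they factor over the prime powers in $D$ and
inherit the limitations of the smallest factor \cite{hu,cha}.

Few constructions avoid this factorization. One is the AME state of four
six-level systems \cite{rather}. For an odd number of parties there is
recent progress: AME states of $7$ and $9$ parties exist for all $D\ge3$,
and explicit thresholds on $D$ are known for $11$ and $13$ parties
\cite{shi,pandya1,pandya2}. The coupling behind these thresholds needs the
spare party of an odd system, and it does not give optimal codes.

For general parameters the best result has been qualitative. Keevash's
partite decomposition theorem \cite{keevash2} yields orthogonal arrays of
index one, and hence optimal codes, for all sufficiently large $D$; see
also Blanchard \cite{blanchard}. As noted in \cite{pandya2}, this argument
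gives no numerical bound. For arrays of strength two a polynomial bound is
classical \cite{ces,wilson}, but the four families above call for
strengths four to six. For the related Steiner systems, the explicit bound
in \cite{keevash3} is doubly exponential in the strength.

Here we shall prove that an optimal code of length $n$ and distance $d$
exists whenever $n\ge 2d-2$ and
\begin{equation}\label{main}
D\ge(4t)^{18000\,t^2},\qquad t=n-d+1 .
\end{equation}
We start from exact polynomial arrays \cite{bush} and adjoin a few extra
symbols by sparse local changes, so that no approximate random design is
needed. The splitting and elimination moves in Sec.~III, and the use of
linear subarrays as absorbers, are adapted from Keevash
\cite{keevash1,keevash3}. The composition in Sec.~V extends Wilson's
construction for Latin squares \cite{wilson} to higher strength. The new
ingredients are arrays in which the extra symbols have bounded
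multiplicities, and a way of adjoining these symbols that keeps the
alphabet small.

In Sec.~II we recall how arrays give codes. In Sec.~III we prove an
exchange lemma for polynomial rows. In Sec.~IV we use it to adjoin extra
symbols. In Sec.~V we reach all large dimensions and obtain the codes.

\section{Orthogonal arrays and QECCs}

A {\it row} has one symbol in each of $N$ columns. A {\it $k$-tuple}
consists of $k$ columns with a symbol in each. An orthogonal array
$\mathrm{OA}(t,N,D)$ is a set of rows over $D$ symbols in which every
$t$-tuple occurs exactly once. It is the same thing as a classical MDS
code of length $N$ with $D^t$ words. The following link with QECCs is
known \cite{helwig,hg}.

\textbf{Lemma 1} Let $n\ge2d-2$ and $t=n-d+1$. An $\mathrm{OA}(t,2t,D)$
gives a pure $((n,D^{n-2d+2},d))_D$ code.

{\bf Proof.} Write the rows as $(a,x)$, where $a$ has $n-2d+2$ entries and
$x$ has $n$ entries. Put
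\begin{equation}\label{words}
|\psi_a\rangle=D^{-(d-1)/2}\sum_{x:\ (a,x)\ \mathrm{is\ a\ row}}|x\rangle .
\end{equation}
Let $E$ act on a set $S$ of $d-1$ subsystems. The $t$ entries of $x$
outside $S$ determine the row, and each pair $(a,x_S)$ occurs in exactly
one row. Hence
$\langle\psi_a|E|\psi_{a'}\rangle=\delta_{aa'}\mathrm{Tr}E/D^{d-1}$,
which is the condition for a pure code \cite{kl}. \hfill Q.E.D.

We shall work with finite integer combinations $\Phi$ of rows. For a given
tuple size $k\ge1$, the function $\partial\Phi$ counts with signs how
often each $k$-tuple occurs in $\Phi$. We write $\|\cdot\|$ for the sum of
absolute values. A finitely supported integer function on $k$-tuples is
{\it balanced} if, for every $(k-1)$-tuple, its sum over the extensions to
one further column does not depend on that column. Every $\partial\Phi$ is
balanced. The converse is a partite form of the integral solutions of
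\cite{gj}.

\textbf{Lemma 2} A balanced function $\rho$ on at most $N$ columns equals
$\partial\sigma$ for some $\sigma$ with $\|\sigma\|\le3^N\|\rho\|$.

{\bf Proof.} Let $J$ be a set of at most $k$ columns. Any two $k$-sets
containing $J$ are joined by exchanges of single columns outside $J$. So
they give the same marginal $\rho_J$ on $J$. Fix a symbol $0$ and put
\[
\sigma=\sum_{|J|\le k}\sum_x\rho_J(x)
\bigotimes_{i\in J}([x_i]-[0])\bigotimes_{i\notin J}[0].
\]
On a $k$-set $B$ only the terms with $J\subseteq B$ contribute to
$\partial\sigma$. They add up to $\rho_B$, because
$([x_i]-[0])+[0]=[x_i]$. The norm is at most
$\sum_J2^{|J|}\|\rho\|\le3^N\|\rho\|$. \hfill Q.E.D.

\section{Polynomial rows and their exchanges}

In this section and the next we fix $2\le t\le N-2$ and put $r=N-t$. We
choose a prime $p$ with $N\le p\le2N$, so that $p\ge5$, and label the
columns by distinct $\alpha_i\in\Fp$.

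For an $\Fp$-space $\Omega$, let $C_k(\Omega)$ be the space of polynomials
in $X$ of degree less than $k$ with coefficients in $\Omega$. We identify
a polynomial with its row of values at the $\alpha_i$. For a row $y$ and a
set $T$ of columns, let $y^T\in C_{|T|}(\Omega)$ interpolate $y$ on $T$,
and let $\delta_T(y)$ be its coefficient of $X^{|T|-1}$. Lagrange
interpolation gives two facts.
\begin{itemize}
\item[(F1)] Both $\delta_T(y)$ and $y^T(\alpha_i)$, for $i\notin T$, are
linear forms in the $y_l$, $l\in T$, with no zero coefficient.
\item[(F2)] A nonzero linear form on rows that vanishes on $C_l(\Fp)$
involves at least $l+1$ columns.
\end{itemize}

Now consider rows on a set of $k+r$ columns, where $1\le k\le t$. Write
$y=c+s$, where $c$ interpolates $y$ on the first $k$ columns. Let
$s_1,\dots,s_r$ be the entries of $s$ in the other columns. For
$\Lambda\in C_k(\Fp)^r$ put $\Lambda s=\sum_m\Lambda_ms_m$. We define two
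lists of rows,
\begin{equation}\label{box}
A(y)=(c+\Lambda s)_\Lambda,\qquad A'(y)=(y+\Lambda s)_\Lambda .
\end{equation}
If the $s_m$ are independent with span $W$, each list contains exactly
once every $k$-tuple with entries in $c(\alpha_i)+W$. Thus
$\partial A(y)=\partial A'(y)$, and by substitution this holds for all
$y$. The list $A(y)$ consists of polynomials and $A'(y)$ contains $y$. So
switching the lists brings $y$ into a polynomial array.

\textbf{Lemma 3} Let $\rho\ge0$ be a balanced function on $k$-tuples over
$\Omega$. After adjoining linearly independent {\it variables} to
$\Omega$, there are sets of rows $P$ and $M$ with
\[
\rho=\partial P-\partial M,\qquad |P|+|M|\le(3p^3)^N\|\rho\|,
\]
and with the following properties.
\begin{itemize}
\item[i)] The polynomials in all the lists $A(y)$, $y\in M$, are pairwise
incongruent modulo $\Omega$. Their coefficients of $X^{k-1}$ lie outside
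$\Omega$.
\item[ii)] Fix $l>k$. Let $z$ run through $P$ and all the lists $A'(y)$,
$y\in M$, and let $T$ run through the $l$-sets of columns. The polynomials
$z^T$ are pairwise incongruent modulo $\Omega$, and
$\delta_T(z)\notin\Omega$.
\end{itemize}

{\bf Proof.} Call the elements of $\Omega$ {\it old}. Every entry of a row
constructed below is either old or a single variable, and each variable
belongs to one column.

Given a row $g$, put $v_{i,0}=g_i$ and take new variables $v_{i,\lambda}$
for $0\ne\lambda\in\Fp$. For a polynomial $h$ over $\Fp$, let $g[h]$ have
entries $v_{i,h(\alpha_i)}$. The polynomials of degree less than $k$ take
any $k$ prescribed values exactly once, and so do the monic polynomials of
degree $k$. Since $g[0]=g$, the replacement
\begin{equation}\label{split}
g\ \longmapsto\sum_{h\ \mathrm{monic},\ \deg h=k}g[h]\ -\sum_{0\ne h\in C_k(\Fp)}g[h]
\end{equation}
preserves $\partial$. We call it a {\it splitting}. A row in the first sum
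inherits at most $k$ entries from $g$, and a row in the second sum at most
$k-1$. Two rows of a splitting agree in at most $k$ columns, and in at
most $k-1$ if they have the same sign.

{\it Step 1.} Take $\sigma$ from Lemma 2 and split each of its
$\|\sigma\|$ signed terms. Call a resulting row {\it near} if it has $k$
old entries. The near rows are the $g[h_B]$, where $|B|=k$ and
$h_B=\prod_{i\in B}(X-\alpha_i)$, and they have the sign of $g$. Since
$\rho\ge0$, we can match each negative near row $y^-$ with its own
positive near row $y^+$ that has the same old $k$-tuple.

{\it Step 2.} Take a matched pair, with old tuple on $B$. Let $y^0$ have
this tuple on $B$ and new variables elsewhere. Write
$y^+-y^-=(y^+-y^0)+(y^0-y^-)$. In each of the two differences $g-g'$ the
rows agree exactly on $B$. Split $g$, using $g'_i$ in place of
$v_{i,h_B(\alpha_i)}$ for $i\notin B$. Then $g[h_B]=g'$ cancels.

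Now every row has at most $k$ old entries, and every negative row has at
most $k-1$. We claim that
\begin{itemize}
\item[($*$)] no two negative rows are congruent modulo $\Omega$ on $k$
columns.
\end{itemize}
A $k$-tuple of a negative row is of one of two kinds. Either it contains a
variable introduced for a matched pair. Or it is a tuple of a negative row
of Step~1, possibly some $y^-$, and contains a variable of that row's
splitting. Congruent tuples contain the same variables, so they belong to
the same pair or to the same splitting of Step~1. There each column has at
most one old symbol, so the tuples are equal.

Within one splitting the negative rows share no $k$-tuple. The two
splittings of a pair have only the symbols of $y^0$ in common, and no
tuple of $y^0$ lies in a negative row of the second splitting. This
settles the first kind. A tuple of the second kind lay in exactly one
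negative row after Step~1. That row either survives or is a $y^-$, in
which case the tuple passes to exactly one negative row of Step~2. This
proves ($*$).

{\it Step 3.} Split every row once more. Let $P$ and $M$ be the resulting
positive and negative rows. Each step multiplies the number of rows by at
most $2p^k$, which gives the stated size. Rows of $P$ have at most $k$ old
entries and rows of $M$ at most $k-1$. From now on ``splitting'' refers to
Step~3.

{\it Separating the rows of $M$.} A {\it test} is a linear map $\varphi$
to $\Fp$ that vanishes on $\Omega$. Its values on the variables are
arbitrary. Objects with different images under a test are incongruent
modulo $\Omega$. If $\varphi(y)\in C_k(\Fp)$, then $\varphi$ sends every
row of $A(y)$ and $A'(y)$ to $\varphi(y)$. We claim that
\begin{itemize}
\item[($**$)] for distinct $y,y'\in M$, some test sends $y$ and $y'$ to
different elements of $C_k(\Fp)$.
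\end{itemize}
Suppose first that $y$ and $y'$ lie in the same splitting. They agree on a
set $J$ of at most $k-1$ columns. Their sets $O,O'$ of old columns satisfy
$|O\cup O'|\le k$ and $O\cap O'\subseteq J$. Choose $0\ne w\in C_k(\Fp)$
vanishing on $J$. Choose $c\in C_k(\Fp)$ equal to $0$ on $O$ and to $w$ on
$O'$. Then there is a test with $\varphi(y)=c$ and $\varphi(y')=c-w$.

Suppose next that they come from different rows $g,g'$, and inherit
entries on the column sets $T,T'$. If $|T|<k$, send $y$ to a nonzero
element of $C_k(\Fp)$ vanishing on $T$, and send all variables outside $y$
to zero. Then $\varphi(y')=0$. The case $|T'|<k$ is symmetric.

Otherwise $|T|=|T'|=k$, so $g$ and $g'$ are negative. Then
$g^T\not\equiv g'^{\,T'}$ modulo $\Omega$. For $T=T'$ this is ($*$). For
$i\in T'\setminus T$, fact (F1) shows that $g^T(\alpha_i)$ involves a
variable of a column in $T$, whereas $g'_i$ does not. Choose a test that
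separates $g^T$ and $g'^{\,T'}$. Choose its values on the variables of
Step~3 so that $\varphi(y)=\varphi(g^T)$ and
$\varphi(y')=\varphi(g'^{\,T'})$. This proves ($**$).

{\it Property i).} The coefficient of $X^{k-1}$ in $c+\Lambda s$ is a
linear form in $y$. It vanishes on $C_{k-1}(\Fp)$ and equals $1$ on
$X^{k-1}$. By (F2) it involves at least $k$ columns, and hence a variable.
By (F2) again, $s_1,\dots,s_r$ are independent modulo $\Omega$. So the
members of one list are incongruent. Different lists are separated by
($**$).

{\it Property ii).} Let $z$ come from $y$, meaning that $z=y\in P$, or
that $z\in A'(y)$ with $y\in M$. Since $l>k$, we have
$\delta_T(z)=\delta_T(y)$. By (F1) this involves a variable introduced in
the splitting that contains $y$. So $\delta_T(z)\notin\Omega$, and
polynomials from different splittings are incongruent. It remains to
compare $z^T$ and $z'^{\,T'}$ when $y$ and $y'$ lie in one splitting.

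If $y=y'$ and $T=T'$, use the independence of the $s_m$. If $y=y'$ and
$T\ne T'$, the nonzero form $\delta_T-\delta_{T'}$ vanishes on $C_k(\Fp)$,
so by (F2) its value on $y$ involves a variable. If $y\ne y'$ both lie in
$M$, use ($**$).

Finally let $y\in P$ and $y'\ne y$. Choose $i\in T$ with $y_i\ne y'_i$. If
$y_i$ is a variable, send it to $1$ and all other variables to $0$. Then
$\varphi(z^T)\ne0=\varphi(z'^{\,T'})$. If $y_i$ is old, then $y'_i$ is a
variable. Send $y'$ to $c=\prod_{m\in O'}(X-\alpha_m)$, where $O'$ is its
set of old columns. The degree of $c$ is at most $k$, and less than $k$ if
$y'\in M$. Hence $\varphi(z'^{\,T'})=c$, which is nonzero at $\alpha_i$,
while $\varphi(z^T)$ vanishes there. \hfill Q.E.D.

\section{Arrays with extra symbols via switching}

Put
\[
R=p^{11Nt},\qquad Q=R^5,
\]
and let $V$ be an $\Fp$-space with $Q$ elements, which we call
{\it ordinary} symbols. Let $\mu$ be a multiset of {\it extra} symbols. A
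tuple or row is {\it admissible} if its extra entries, counted with
multiplicity, form a submultiset of $\mu$.

\textbf{Theorem 1} For every $\mu$ with $|\mu|\le t$, there is a set of
admissible rows in which every admissible $t$-tuple occurs exactly once.

The proof takes up this section. We first write down a signed solution
with free variables. We then choose the variables so that all negative
terms cancel.

\subsection{The bulk}

The {\it pattern} $U$ of an admissible row or tuple records its extra
entries and their columns. Their number $|U|$ is the {\it level}. Let
$I_U$ be the set of the other $N-|U|$ columns. There are at most
$(t+1)^N\le p^N$ patterns.

Write $V=F\oplus V_1$ with $\dim F=4N$, and choose $b_U\in F^{I_U}$ for
each $U$. The {\it bulk rows} of pattern $U$ have ordinary part $b_U+c$,
with $c\in C_{t-|U|}(V)$. Every $t$-tuple of pattern $U$ lies in exactly
one of them. For $|U|<t$, the {\it leading coefficient} of a bulk row is
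the coefficient of $X^{t-|U|-1}$ in $c$. The same definitions apply over
any space that contains $F$.

A row of pattern $U$ also contains tuples of lower level. There is one for
each $U'\subsetneq U$ and each $T\subseteq I_U$ with $|T|=t-|U'|$. We call
the bulk row of pattern $U'$ through such a tuple an {\it anchor} of the
row. A row has fewer than $2^N$ anchors. If its ordinary part is $b_U+z$,
they are
\begin{equation}\label{anchor}
b_{U'}+(b_U-b_{U'})^T+z^T .
\end{equation}

We choose the $b_U$ so that, for each $U'$, the values
$\delta_T(b_U-b_{U'})$ are distinct for distinct pairs $(U,T)$. This is
possible because there are at most $p^{2N}$ triples $(U',U,T)$, and each
unwanted equality is a nontrivial linear equation, which a random choice
satisfies with probability $p^{-4N}$.

For a bulk row, the anchor (\ref{anchor}) has leading coefficient
$\delta_T(b_U-b_{U'})$, and for fixed $(U,T)$ it determines $z$. Hence the
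anchors of all bulk rows are distinct, and they have at most
$p^{2N}\le R$ leading coefficients.

\subsection{Jobs and their claims}

We use two kinds of {\it job}. A job has a level $j$, a position
$\kappa\in C_{t-j}(V)$, and a target function $f$ on $t$-tuples.
\begin{itemize}
\item[a)] There is a {\it root job} for each nonempty $\nu\subseteq\mu$
and each $\kappa\in C_{t-j}(V_1)$, where $j=|\nu|$. It inserts the bulk
rows $b_U+\kappa+c$, for all $c\in C_{t-j}(F)$ and all $U$ whose extra
entries form $\nu$. Its target is the indicator of the tuples whose extra
entries form $\nu$ and whose ordinary entries lie in
$\kappa(\alpha_i)+F$.
\item[b)] A {\it switch job} is given by a pattern $U$ of level $j<t$ and
a row $y=\kappa+s$ on $I_U$, decomposed as in Eq.~(\ref{box}) with
$k=t-j$. It removes the bulk rows $b_U+A(y)$ and inserts the rows
$b_U+A'(y)$. Its target is zero.
\end{itemize}
The {\it type} of a job is $\nu$ or $U$, respectively.

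The target of a root job is balanced. Indeed, take a $(t-1)$-tuple with
ordinary entries in the prescribed cosets. In every further column it has
$|F|$ extensions if its extra entries form $\nu$, one extension if they
lack one symbol of $\nu$, and none otherwise. For both kinds of job, the
inserted rows minus the removed rows give $f$ on all tuples of level at
least $j$.

We now correct the lower levels, once for each type. Set $\kappa=0$ and
work over $F$, with $s_1,\dots,s_r$ adjoined as independent symbols in the
case of a switch job. Start with
\[
\Phi=\text{inserted}-\text{removed}-\text{anchors of inserted}.
\]
The residual $f-\partial\Phi$ is balanced and vanishes at levels at least
$j$. It is nonnegative, because the anchors have been subtracted.

Process the patterns $U$ of level less than $j$ in order of decreasing
level. The residual on tuples of pattern $U$ is a nonnegative function on
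$k$-tuples in $I_U$, where $k=t-|U|$. This function is balanced, since the
residual vanishes on all extensions by an extra symbol. Translate it by
$-b_U$ and apply Lemma 3 over the space built so far. Add to $\Phi$ the
terms
\[
(b_U+P)-(b_U+M)-\text{anchors of }(b_U+P),
\]
where $b_U+P$ and $b_U+M$ are given the pattern $U$. The residual now
vanishes on $U$. It stays nonnegative, and elsewhere it changes only at
lower levels. At the end $\partial\Phi=f$.

Each $y\in M$ creates a {\it child}, the switch job given by $U$ and $y$.
The child has lower level, and it inserts the row $b_U+y$ that its parent
subtracts. The {\it claims} of a job are the following bulk rows, over all
the patterns processed:
\begin{itemize}
\item the anchors of the rows $b_U+P$;
\item the rows removed by its children;
\item the anchors of the rows inserted by its children.
\end{itemize}
All claims have level less than $j$, and they satisfy
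\begin{itemize}
\item[(C)] the leading coefficient of every claim involves a variable, and
so does the difference of any two claims with the same pattern.
\end{itemize}
For claims from one application of Lemma 3, this follows from i), ii) and
Eq.~(\ref{anchor}). For claims from different applications, the later
claim involves a variable that is absent from the earlier one.

We next count the claims. Initially $\Phi$ has at most $p^{4Nt}$ terms.
The residual at one level has norm at most $2^N$ times the number of
terms. So processing a level multiplies the number of terms by at most
$1+2^N(3p^3)^N2^N\le p^{5N}$. At the end there are at most $p^{9Nt}$
terms. Each gives at most $2^Np^{Nt}$ claims, and there are at most $2p^N$
types. Hence all types together have at most $R$ claims.

To {\it run} an actual job, substitute its values of $s_1,\dots,s_r$,
assign elements of $V$ to its variables, and add $\kappa(\alpha_i)$ to
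every ordinary entry in column $i$. These operations commute with
$\partial$ and preserve bulk rows and anchors.

Run all root jobs and all their descendants. Add the resulting
combinations $\Phi$ to the bulk rows of empty pattern. In the sum, every
admissible $t$-tuple has signed count one. Every bulk row is supplied
once, and each term $-(b_U+y)$ with $y\in M$ is cancelled by a child. The
remaining negative terms are the anchors of bulk rows and the claims of
all jobs. {\it If these bulk rows are all distinct, the sum is nonnegative
and Theorem 1 follows.}

\subsection{Choice of the variables}

We use Haxell's theorem \cite{haxell}. If the vertices of a graph of
maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into
classes of size at least $2\Delta$, then some independent set meets every
class.

A {\it line} in the bulk of pattern $U$ is a set $\{z+wv\,|\,v\in V\}$,
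where $z$ is a bulk row and $w$ is a monic polynomial over $\Fp$ of degree
$t-|U|-1$. Each bulk row lies on at most $p^t$ lines. The rows of a line
have distinct leading coefficients, so at most $R$ of them are anchors of
bulk rows.

Put $H=8p^tR^2$. We run the jobs of level $j$ together in one round, for
$j=t,\dots,1$. They are all known when the round starts. Jobs of level
zero have no variables and no claims. We maintain two conditions:
\begin{itemize}
\item the claims made so far and the anchors of bulk rows are all
distinct;
\item each round puts at most $HR$ claims on any line.
\end{itemize}

{\it Avoiding earlier rows---} Assign the variables of one job uniformly
at random. By (C), two given claims coincide with probability at most
$1/Q$. Also by (C), a claim is uniform on a line once all variables but a
suitable one are fixed. Call an assignment {\it good} if its claims are
distinct and avoid all earlier claims and all anchors of bulk rows. The
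probability that it is not good is at most
\[
\frac{R^2+R(R+tHR)}{Q}\le\frac12 .
\]

{\it Competition within a round---} Fix a type of level $j$ and one of its
claims, of pattern $U'$. Put $k=t-j$ and $l=t-|U'|>k$. Let $Z$ be a single
row $(e=0)$ or a line $(e=1)$ in the bulk of pattern $U'$. We show that
\begin{equation}\label{load}
\sum_{\text{jobs of this type}}\Pr(\text{the claim lies in }Z)\le Q^{e-1}.
\end{equation}
Up to a fixed row, the claim equals
\[
\kappa+\sum_m a_ms_m+\sum_iw_iv_i .
\]
Here the $v_i$ are the variables, and $a_m,w_i\in C_l(\Fp)$ do not depend
on the job. For root jobs the first sum is absent.

Let $E\subseteq C_l(\Fp)$ be spanned by the $w_i$, together with the
direction of $Z$ if $e=1$. The probability in Eq.~(\ref{load}) equals
$Q^{e-\dim E}$ if $\kappa+\sum a_ms_m$ lies in a certain fixed coset of
$E\otimes V$. Otherwise it is zero.

By (C), the space $E$ contains a polynomial of degree $l-1\ge k$. So
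$E'=E\cap C_k(\Fp)$ has dimension less than $\dim E$. Choose a linear
projection $\pi$ of $C_l(\Fp)$ onto $C_k(\Fp)$ with $\pi(E)=E'$. For every
job that contributes to the sum, the polynomial
\begin{equation}\label{proj}
\kappa+\sum_m\pi(a_m)s_m
\end{equation}
lies in a fixed coset of $E'\otimes V$.

Different jobs of the type give different polynomials (\ref{proj}). For
root jobs this holds because their positions differ. For a switch job,
(\ref{proj}) belongs to its list $A(y)$. These lists are disjoint, because
they were claimed in earlier rounds. So at most $Q^{\dim E-1}$ jobs
contribute, and Eq.~(\ref{load}) follows.

{\it Selection---} Add unused variables so that every job of the round has
the same number $L$ of assignments. An {\it option} of a job is a good
assignment together with one of $H$ colours. Each job has at least $LH/2$
options. Join two options of different jobs if they share a claim, or if
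they have the same colour and have claims on a common line. Summing
Eq.~(\ref{load}) over the at most $R$ claims of all types shows that every
degree is at most
\[
R\cdot\frac RQ\,LH+Rp^t\cdot RL\le\frac{LH}{4}.
\]
Haxell's theorem gives one option for each job, with no two joined. Their
claims are distinct. At most $H$ jobs meet any line, each in at most $R$
claims. Both conditions are maintained, and Theorem 1 is proved.
\hfill Q.E.D.

\section{Codes for systems of arbitrary dimension}

The number $Q$ in Theorem 1 does not depend on $\mu$. This lets us combine
the arrays for many different multisets.

\textbf{Theorem 2} For $1\le t\le N$, an $\mathrm{OA}(t,N,D)$ exists for
every integer $D\ge(2N)^{9000Nt}$.

{\bf Proof.} For $t=1$, $N-1$ and $N$, take the constant rows, the rows of
sum zero in $\mathbb Z_D$, and all rows, respectively. So let
$2\le t\le N-2$.

Suppose that $D=Qq+u$, with $q$ prime and $0\le u\le q-N$. Choose distinct
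elements $\gamma_1,\dots,\gamma_N,\beta_1,\dots,\beta_u$ of
$\mathbb F_q$. The alphabet is $\mathbb F_q\times V$ together with extra
symbols $\infty_1,\dots,\infty_u$. For each monic polynomial $h$ of degree
$t$ over $\mathbb F_q$, let $\mu_h$ contain $\infty_m$ with the
multiplicity of $\beta_m$ as a root of $h$. Then $|\mu_h|\le t$. Take the
rows of Theorem 1 for $\mu_h$, and replace each ordinary entry $v$ in
column $i$ by $(h(\gamma_i),v)$.

Consider a $t$-tuple in which $\infty_m$ occurs $\nu_m$ times, and put
$j=\sum\nu_m$. It occurs among the rows for $h$ if and only if
$\prod_m(X-\beta_m)^{\nu_m}$ divides $h$ and $h$ takes $t-j$ prescribed
values at points $\gamma_i$. In that case it occurs once. The quotient is
monic of degree $t-j$, so exactly one $h$ qualifies. The union of all
these rows is therefore an $\mathrm{OA}(t,N,D)$.

It remains to find $q$. Cully-Hugill \cite{ch} proved that there is a
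prime between $a^{155}$ and $(a+1)^{155}$ for every integer $a\ge1$. We
have $5^{440}\le Q\le(2N)^{55Nt}$, so
\[
D\ge Q^{158}\ge Q(1241Q)^{155}.
\]
Hence $a=\lfloor(D/Q)^{1/155}\rfloor$ satisfies $a-1\ge1240Q$. Take a
prime $q$ between $(a-1)^{155}$ and $a^{155}$. Then $u=D-Qq\ge0$ and
\[
\frac uq\le Q\left[\Big(\frac{a+1}{a-1}\Big)^{155}-1\right]
\le\frac{620\,Q}{a-1}\le\frac12 .
\]
Since $q\ge2N$, this gives $u\le q-N$. \hfill Q.E.D.

\subsection{The code $((n,D^{n-2d+2},d))_D$}

{\it Description of the code---} Let $n\ge2d-2$, let $t=n-d+1$, and let
$D$ satisfy Eq.~(\ref{main}). Take the $\mathrm{OA}(t,2t,D)$ of Theorem 2.
The states (\ref{words}) span a pure $((n,D^{n-2d+2},d))_D$ code, which is
optimal.

{\it Proof---} For $N=2t$ the bound in Theorem 2 is Eq.~(\ref{main}). Now
apply Lemma 1.

In the same way, the uniform superposition of the rows of an
$\mathrm{OA}(\lfloor n/2\rfloor,n,D)$ is an AME state. So AME states of
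$n$ parties, with $n$ even or odd, exist for every
$D\ge(2n)^{4500n^2}$.

\subsection{The four families in dimensions $2$ mod $4$}

The codes $((6,D^2,3))_D$, $((7,D^3,3))_D$, $((8,D^2,4))_D$ and
$((8,D^4,3))_D$ are the cases $t=4,5,5,6$ of Eq.~(\ref{main}). For
$D\equiv2\pmod4$ they are nonadditive, and they have at least twice the
dimension of any stabilizer code with the same length and distance.

This follows from the known factorization \cite{hu,cha}. A stabilizer
group over $\mathbb Z_D$ is the product of its $2$-part and its odd part.
So its code is the tensor product of a qubit stabilizer code and a code on
$(D/2)$-level systems. Each factor of dimension greater than one has
distance at least $d$ and obeys the Singleton bound. No qubit stabilizer
code attains that bound for these four parameter sets \cite{crss}. Hence
$K\le D^{n-2d+2}/2$. In particular, above the threshold our code of length
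six doubles the $((6,D^2/2,3))_D$ code of \cite{hu}.

\section{Discussion}

We have shown that the prime factors of the local dimension cease to
obstruct optimal codes once $\log D$ exceeds an explicit multiple of
$n^2\log n$. Equivalently, every large dimension $D$ carries optimal codes
of all admissible distances, for all lengths up to a constant times
$(\log D/\log\log D)^{1/2}$. The estimate that keeps the bound at this
size is Eq.~(\ref{load}). It lets each switch be treated as a separate
job, so that the sizes of the lists (\ref{box}) do not multiply from one
level to the next.

The result has clear limits. We have not optimized the constants, and the
thresholds are far beyond any physical dimension. For arrays of strength
two, and for the odd party numbers treated in
\cite{shi,pandya1,pandya2}, the known bounds are much smaller. The proof
establishes existence and gives no efficient encoder. It leaves the four
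families undecided for dimensions $D\equiv2\pmod4$ in an explicit finite
range, starting with $((6,36,3))_6$.

The true growth of the threshold also remains open. An optimal code with
$d\ge3$ must satisfy $n\le D^2+d-2$ \cite{hg}, which leaves room for a
threshold polynomial in $n$. Improving our exponent would require smaller
absorbers than the lists (\ref{box}), which have up to $p^{rt}$ rows.

\end{document}
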